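\documentclass{amsart}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of a factorization of A-polynomials]
{A short proof of the factorization of A-polynomials under tangle sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishikawa, Mattman, and Shimokawa proved that, when the numerator closure of a
tangle $S$ is split, every factor involving $L$ of the A-polynomial of a knot
$N(T)$ divides the A-polynomial of the knot $N(S+T)$. We give a short proof.
It is enough to consider meridian eigenvalues close to $1$, where the inverse
function theorem takes the place of the calculations with reducible
representations. We also recover their examples of factorizations without
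epimorphisms, apart from one pair of knots that has to be excluded.
\end{abstract}

\maketitle

\section{Introduction}

The A-polynomial of Cooper et al.~\cite{CCGLS} records how the
$SL(2,\C)$-representations of a knot group behave on the boundary torus. For a
knot $K\subset S^3$, let $E(K)\subset(\C^*)^2$ be the set of pairs $(L,M)$ such
that, in some representation $\pi_1(S^3\setminus K)\to SL(2,\C)$, the preferred
longitude and the meridian have a common eigenvector with eigenvalues $L$ and
$M$. This set is constructible and has dimension one, see
\cite[Corollary~10.1]{CL} or \cite[Section~2]{DG}. The A-polynomial
$A_K(L,M)\in\Z[L,M]$ is the primitive polynomial, without repeated or monomial
factors, that defines the curves in its closure. Thus
\begin{equation}\label{def}
  \text{$E(K)$ and the zero set of $A_K$ in $(\C^*)^2$ differ by a finite set.}
\end{equation}
We write $A^\circ_K$ for the product of those irreducible factors of $A_K$ in
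which $L$ occurs. Whether one keeps or discards the factor $L-1$ makes no
difference to the results below.

Silver and Whitten~\cite{SW}, and later Hoste and Shanahan~\cite{HS}, obtained
factors of A-polynomials from epimorphisms of knot groups that preserve
peripheral structure, that is, send a peripheral subgroup into a peripheral
subgroup. Ishikawa, Mattman, and Shimokawa~\cite{IMS} found another source of
factors. Given two tangles $S$ and $T$ with four ends each, the sum $S+T$ joins
the two right ends of $S$ to the two left ends of $T$. The numerator closure
$N(T)$ joins the two top ends of $T$ by one arc and the two bottom ends by
another, and we call these the closing arcs. The purpose of this note is to
simplify the proof of their main theorem. (Numbering and comparisons refer to
the arXiv version of~\cite{IMS}.)

\begin{thm}[{\cite[Theorem~2]{IMS}}]\label{main}
Let $S$ and $T$ be tangles for which $N(S)$ is a split link and both $N(T)$ and
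$N(S+T)$ are knots. Then $A^\circ_{N(T)}(L,M)$ divides $A_{N(S+T)}(L,M)$.
\end{thm}

We keep the construction of~\cite{IMS}, in which a representation for $N(T)$ is
glued to a representation for $N(S)$ that factors through a free group. The
difficulty is to make the two agree on the closing arcs, which amounts to
solving a matrix equation $w(A,X)=B$ with $A$ diagonal. In~\cite{IMS} this is
done for all but finitely many eigenvalues $M$ of $A$, in five lemmas. Three of
them are devoted to triangular $B$ and to two rational functions of $M$ whose
zeros must be avoided.

Our observation is that divisibility can be tested near $M=1$. There a
triangular pair $(A,B)$ is conjugate to a pair close to $(I,I)$, so the inverse
function theorem solves all the triangular cases at once, with no calculation.
For the remaining case we use the idea of \cite[Lemma~8]{IMS}, to match one
entry and then conjugate, and reduce it to finding a root of a polynomial in
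one variable. We also work with one representation at a time and read the
longitude crossing by crossing, so there is no need to construct subvarieties
of representation varieties or Seifert surfaces.

The theorem was used in~\cite{IMS} to show that a factorization need not come
from an epimorphism. We include this application because it needs a small
correction. Let $K(\beta/\alpha)$ denote the $2$-bridge knot of slope
$\beta/\alpha$ and $K_{2,k}=K(1/k)$ the $(2,k)$-torus knot, and write
$[c_1,c_2,\dots]=c_1+1/(c_2+\cdots)$.

\begin{cor}\label{app}
Let $n\ge2$, let $k\ge3$ be odd, and let $K=K(\beta/\alpha)$ with
$\alpha/\beta=[2,-n,k,n,-2]$. Then $A_{K_{2,k}}$ divides $A_K$. There is an
epimorphism $\pi_1(S^3\setminus K)\to\pi_1(S^3\setminus K_{2,k})$ preserving
peripheral structure if and only if $(n,k)=(3,3)$.
\end{cor}

In \cite[Theorem~1 and Corollary~6]{IMS} no exception is made. The argument
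there takes $\beta$ to be odd, which holds only for even $n$. The exceptional
knot is $K(46/75)=K(31/75)$, which appears as $10_{40}$, together with its
epimorphism, in \cite[Table~1]{IMS}.

Section~2 contains the whole proof of Theorem~\ref{main}. The corollary is
proved in Section~3.

\section{Proof of Theorem~\ref{main}}

Let $F_2$ be the free group on $a$ and $b$. For $w\in F_2$ and
$Y,X\in SL(2,\C)$, we write $w(Y,X)$ for the image of $w$ under $a\mapsto Y$,
$b\mapsto X$.

\begin{lemma}\label{solve}
For each conjugate $w$ of $b$ in $F_2$ there is a $\delta\in(0,1)$ with the
following property. If $A,B\in SL(2,\C)$ both have eigenvalues $M^{\pm1}$ and
$0<|M-1|<\delta$, then $w(A,X)=B$ for some $X\in SL(2,\C)$.
\end{lemma}

\begin{proof}
Since $w(I,X)=X$, the differential at $(I,I)$ of the self-map
$(Y,X)\mapsto(Y,w(Y,X))$ of $SL(2,\C)^2$ is block triangular with identity
blocks on the diagonal. By the inverse function theorem, the image of this map
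contains $U\times U$ for some open neighborhood $U$ of $I$. Choose $\delta$ so
that $\diag(M,M^{-1})$ and its inverse lie in $U$ whenever $|M-1|<\delta$.

After conjugating the pair $(A,B)$, we have $A=\diag(M,M^{-1})$. Conjugating
$X$ by a diagonal matrix conjugates $w(A,X)$ by the same matrix, so we are free
to replace $B$ by any diagonal conjugate.

If $B$ is upper or lower triangular, its diagonal conjugates come arbitrarily
close to its diagonal part $A^{\pm1}\in U$. Hence we may assume that
$(A,B)\in U\times U$, and a solution exists.

If $B$ is not triangular, consider the matrices
\[
  X_s=\begin{pmatrix} s & 1\\ (s-M)(M^{-1}-s) & M+M^{-1}-s\end{pmatrix}
  \in SL(2,\C),\qquad s\in\C.
\]
The top-left entry of $w(A,X_s)$ is a polynomial $f(s)$. For $s=M^{\pm1}$, both
$A$ and $X_s$ are upper triangular, so their diagonal entries multiply
commutatively and $f(s)=s$. As $M\ne M^{-1}$, the polynomial $f$ is not
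constant, and $f(s)=B_{11}$ for some $s$. Now $w(A,X_s)$ and $B$ have the same
top-left entry, trace, and determinant. They therefore have the same diagonal
and the same product of off-diagonal entries. This product is non-zero, so
$w(A,X_s)$ is a diagonal conjugate of $B$.
\end{proof}

We regard a representation of a link group as a labeling of the arcs of an
oriented diagram that satisfies the Wirtinger relations. Travel once around a
component, starting on an arc labeled $z_0$. At the $i$th undercrossing, with
sign $\epsilon_i$ and overarc labeled $u_i$, the label changes from $z_{i-1}$
to $z_i=u_i^{-\epsilon_i}z_{i-1}u_i^{\epsilon_i}$. Call
$z_{i-1}^{-\epsilon_i}u_i^{\epsilon_i}$ the \emph{weight} of that crossing
(cf.~\cite{E}). Using the relations to move each $z_i$ to the left gives
\[
  (z_0^{-\epsilon_1}u_1^{\epsilon_1})\cdots
  (z_{r-1}^{-\epsilon_r}u_r^{\epsilon_r})
  =z_0^{-(\epsilon_1+\dots+\epsilon_r)}\,
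   u_1^{\epsilon_1}\cdots u_r^{\epsilon_r}.
\]
For a knot, the right side is the usual word for the preferred longitude. The
same is true for a component of a split two-component link, since the signs of
its crossings under the other component add up to the linking number $0$. In
both cases, then, the image of the longitude is the ordered product of the
weights.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $K=N(S+T)$. As $K$ is a knot, $S$ contains no closed component. As $N(S)$
is split, one strand of $S$ joins the two top ends and the other joins the two
bottom ends. Thus $K$ is obtained from $N(T)$ by replacing the closing arcs
with the strands of $S$, and an orientation of $K$ orients both $N(T)$ and
$N(S)$.

The group of $N(S)$ is the free product of the groups of its two components.
Abelianizing each factor gives a homomorphism
$q:\pi_1(S^3\setminus N(S))\to F_2$ that kills both longitudes and sends the
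meridians of the top and bottom components to conjugates of $a$ and $b$
respectively. Composing with an inner automorphism, we may assume that $q$
labels the top closing arc by $a$. It labels the bottom one by a conjugate $w$
of $b$. Take $\delta$ from Lemma~\ref{solve}. We claim that
\begin{equation}\label{incl}
  (L,M)\in E(N(T)),\quad 0<|M-1|<\delta
  \quad\Longrightarrow\quad (L,M)\in E(K).
\end{equation}

Take a representation for $N(T)$ that realizes $(L,M)$, and let $A$ and $B$ be
the labels of its top and bottom closing arcs. Both are images of meridians,
so the lemma gives $X$ with $w(A,X)=B$. Following $q$ by $a\mapsto A$,
$b\mapsto X$, we obtain a labeling of $N(S)$ whose closing arcs also carry $A$
and $B$. The labelings of $S$ and $T$ agree at the four ends, so together they
define a representation for $K$. Start at the point where $K$ enters the top
strand of $S$. The meridian there is sent to $A$, as it was for $N(T)$. The
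weights along either strand of $S$ multiply to $I$, because $q$ kills the
longitudes of $N(S)$. The remaining weights are those of $N(T)$, in the same
order. Hence the image of the longitude is unchanged as well, which
proves~\eqref{incl}.

Finally, let $P$ be an irreducible factor of $A^\circ_{N(T)}$. Since $P$
involves $L$ and is not divisible by $L$, the equation $P(L,M)=0$ has a root
$L\ne0$ for all but finitely many $M$. So $P$ has infinitely many zeros in
$(\C^*)^2$ with $0<|M-1|<\delta$. By \eqref{def} and~\eqref{incl}, all but
finitely many of them are zeros of $A_K$. Coprime polynomials in two variables
have only finitely many common zeros, so $P$ divides $A_K$. As
$A^\circ_{N(T)}$ has no repeated factor, it divides $A_K$.
\end{proof}

\section{Proof of Corollary~\ref{app}}

Gonz\'alez-Acu\~na and Ram\'{\i}rez~\cite{GAR} determined which $2$-bridge knot
groups map onto the group of $K_{2,k}$. We need only a necessary condition,
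which we derive from Hecke's theorem by adjoining an involution, as in
Knapp's study of two-generator Fuchsian groups~\cite{Kn}. Put $\sigma(z)=-1/z$
and $\tau_\lambda(z)=z+\lambda$. Hecke's theorem~\cite{H} states that, for
$\lambda>0$, the group
$H_\lambda=\langle\sigma,\tau_\lambda\rangle\subset PSL(2,\R)$ is discrete if
and only if $\lambda\ge2$ or $\lambda=2\cos(\pi/p)$ for an integer $p\ge3$. It
is then the free product of $\langle\sigma\rangle$ and
$\langle\sigma\tau_\lambda\rangle$, where $\sigma\tau_\lambda$ has order
$\infty$ or $p$ respectively.

\begin{lemma}\label{word}
Let $0<\beta<\alpha$ be coprime odd integers and set
$m_j=\lceil(j+1)\alpha/\beta\rceil-\lceil j\alpha/\beta\rceil$. If the group of
$K(\beta/\alpha)$ maps onto that of $K_{2,k}$ preserving peripheral structure,
where $k\ge3$ is odd, then
\[
  W=t^{m_0}\sigma\,t^{-m_1}\sigma\cdots
    t^{m_{2\beta-2}}\sigma\,t^{-m_{2\beta-1}}\sigma
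\]
is trivial in $\langle\sigma,t\mid\sigma^2=t^k=1\rangle$.
\end{lemma}

\begin{proof}
The group of $K(\beta/\alpha)$ is generated by two conjugate meridians $a$ and
$b$, and its standard relation \cite[Proposition~1]{R}, written out in full, is
\begin{equation}\label{rel}
  b^{e_0}a^{e_1}b^{e_2}\cdots a^{e_{2\alpha-1}}=1,
  \qquad e_i=(-1)^{\lfloor i\beta/\alpha\rfloor}.
\end{equation}
The group of $K_{2,k}$ is $\langle x,y\mid x^2=y^k\rangle$, with peripheral
subgroup generated by $x^2$ and $xy^{(1-k)/2}$. For $\mu=2\cos(\pi/k)$, it maps
onto $H_\mu$ by $x\mapsto\sigma$, $y\mapsto(\sigma\tau_\mu)^2$, and the
peripheral subgroup goes to $\langle\tau_\mu\rangle$. Hence the images of $a$
and $b$, which we denote by the same letters, are conjugate parabolic elements
that generate $H_\mu$. Their fixed points differ because $H_\mu$ is not
abelian.

Conjugate in $PGL(2,\R)$ so that $a=\tau_\lambda$ with $\lambda>0$ and $b$
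fixes $0$. Then $\sigma b\sigma=\tau_{\lambda'}$, and $\lambda'>0$ since $a$
and $b$ are conjugate in $PSL(2,\R)$. Conjugation by $z\mapsto cz$ changes
$(\lambda,\lambda')$ to $(c\lambda,\lambda'/c)$, so we may assume that
$b=\sigma a\sigma$. Now $\langle a,b\rangle$ has index at most two in
$H_\lambda$, so $H_\lambda$ is discrete and has an element of order $k$. By
Hecke's theorem $H_\lambda=\langle\sigma\rangle*\langle t\rangle$, where
$t=\sigma a$. Torsion in a free product is conjugate into a factor, so the
order of $t$ is a multiple of $k$.

The left side of~\eqref{rel} is the product of the elements $\sigma a^{e_i}$,
and $\sigma a=t$, $\sigma a^{-1}=\sigma t^{-1}\sigma$. There are exactly $m_j$
indices $i$ with $\lfloor i\beta/\alpha\rfloor=j$, so this product is $W$. Thus
$W$ is trivial in $H_\lambda$, and it remains so after we impose $t^k=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{app}]
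Expanding the continued fraction gives the coprime integers
\[
  \alpha=k(2n-1)^2,\qquad \beta=kn(2n-1)+1.
\]
As in~\cite{IMS}, let $T$ be the region of $k$ half twists in the standard
diagram of $K$, and let $S$ be the rest. Then $N(T)=K_{2,k}$. The link $N(S)$
is obtained by setting $k=0$, which gives $\alpha/\beta=0$, the trivial link of
two components. Up to taking the mirror image,
$A_{K_{2,k}}=(L-1)(LM^{2k}+1)$, see~\cite{CCGLS}. Both factors involve $L$, so
Theorem~\ref{main} shows that $A_{K_{2,k}}$ divides $A_K$.

For $(n,k)\ne(3,3)$ we check that the word $W$ of Lemma~\ref{word} is
non-trivial. By the normal form for free products, it suffices to bring $W$
to a non-empty cyclic word that alternates between $\sigma$ and non-trivial
powers of $t$.

If $n$ is even, then $\beta$ is odd and $1<\alpha/\beta<2$. Each $m_j$ is $1$
or $2$, so $W$ already has this form.

If $n$ is odd, we pass to the mirror image and replace $\beta$ by the odd
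number $\beta'=\alpha-\beta=k(2n-1)(n-1)-1$. Here $2<\alpha/\beta'<3$, so each
$m_j$ is $2$ or $3$, which settles $k\ge5$. For $k=3$ and $n\ge5$ we have
\[
  7\beta'-3\alpha=3(2n-1)(n-4)-7>0.
\]
Any three cyclically consecutive $m_j$ therefore have sum at most
$\lceil3\alpha/\beta'\rceil\le7$, and at most one of them is $3$. So the
syllables $t^{\pm3}$ lie in disjoint subwords
$t^{\mp2}\sigma t^{\pm3}\sigma t^{\mp2}$. Each of these equals $t^{\mp1}$, and
replacing them gives the required form.

There remains $(n,k)=(3,3)$, where $\alpha/\beta'=75/29=[3,-2,-3,2,-3]$.
Ohtsuki, Riley, and Sakuma~\cite{ORS} showed that the group of a $2$-bridge
knot with expansion $[3,2c_1,\pm3,2c_2,\pm3]$, $c_i\in\Z$, maps onto the
trefoil group with meridians going to meridians. Such a map preserves
peripheral structure, because the centralizer of a meridian in the trefoil
group is its peripheral subgroup.
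\end{proof}

\end{document}
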